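\documentclass[12pt,oneside]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Random sections of ellipsoids via one linear system]{Random sections of ellipsoids\\ via one Gaussian linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hinrichs, Krieg, Novak, Prochno and Ullrich gave upper and lower bounds for
the circumradius of a random section of codimension $n$ of an ellipsoid with
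semi-axes $\sigma_1\ge\sigma_2\ge\dots$. Their bounds show that Gaussian random
information is useful for $\ell_2$-approximation exactly when $\sigma\in\ell_2$.
We give a short, self-contained proof of these results, with the same least
squares algorithm and with better constants and probabilities. Both bounds
follow from one estimate for the shortest solution of a Gaussian linear system.
The proof rests on rotational invariance, an integration by parts, and the
inequalities of Jensen and Markov. It uses no comparison theorem, no
concentration of measure, no nets and no bounds for the extreme singular values
of Gaussian matrices.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Cut an ellipsoid with semi-axes $\sigma_1\ge\sigma_2\ge\dots$ by a random
subspace of codimension $n$. The circumradius $\cR_n$ of the section lies between
$\sigma_{n+1}$ and $\sigma_1$. Where in this range should we expect it?
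Hinrichs, Krieg, Novak, Prochno and Ullrich~\cite{HKNPU} showed that the answer is
governed by the tails $\tau_k=\sum_{j>k}\sigma_j^2$. Up to an exponentially small
probability,
\[
 \cR_n\le C\sqrt{\tau_{\lfloor n/4\rfloor}/n},
 \qquad\text{and}\qquad
 \cR_n\ge \sigma_k/2 \quad\text{if}\quad \tau_k\ge 12\,n\,\sigma_k^2 .
\]
For $\sigma_j=j^{-\alpha}$, a typical section is therefore comparable to the
smallest one if $\alpha>1/2$, and to the largest one otherwise. The purpose of
this note is to prove these bounds from scratch, in about two pages.

Diameters of random sections of convex bodies are a classical subject, see
Giannopoulos and Milman~\cite{GM}. The results of~\cite{HKNPU} were extended to
$\ell_p$-ellipsoids by Hinrichs, Prochno and Sonnleitner~\cite{HPS}, and to general
convex bodies by Gu\'edon, Litvak, Tatarko and Vritsiou~\cite{GLTV}. The upper
bound is also closely related to the earlier analysis of the randomized singular
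value decomposition by Halko, Martinsson and Tropp~\cite{HMT}.

The question matters in information-based complexity because $\cR_n$ is the
smallest worst case error with which a point of the ellipsoid can be recovered
from $n$ Gaussian measurements, while $n$ optimal measurements achieve
$\sigma_{n+1}$. We refer to the surveys~\cite{KU,SU}.

Our proof studies a single object, the shortest solution $y$ of a system $By=z$
in which both $B$ and $z$ are Gaussian. After a rotation, the length of $y$ is a
quotient of the lengths of two Gaussian vectors, and its moments are easy to
bound. For the lower bound, $z$ is the first column of the information matrix,
and $y$ gives a long vector in the section. For the upper bound, $z$ is an
auxiliary random vector on which we test the error operator of the algorithm.
This one vector suffices, since a moment of order proportional to $n$ detects the
operator norm up to a constant factor.

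\begin{rem}
The ingredients have a history. Testing an operator on a random vector goes back
at least to Dixon~\cite{Di}. Sankar, Spielman and Teng~\cite{SST} combined this
with the distance of one row from the span of the others to bound the inverse of
a square Gaussian matrix, and our proof of Theorem~\ref{thm:second} adapts their
argument. The identity in Lemma~\ref{lem:system} is the one behind Hotelling's
$T^2$-distribution~\cite{Ho}, and Lemma~\ref{lem:moments} is a routine
integration by parts. The splitting of the error is as in~\cite{HMT,HKNPU}. The
form of the vector used for the lower bound, and the deduction of the first two
corollaries, are taken from~\cite{HKNPU}. Our contribution is to apply the test
vector, with high moments, to the error operator as a whole, and to obtain both
bounds from the same lemma.
\end{rem}

Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves
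them. In Section~\ref{sec:other} we compare the argument with the other known
proofs.

\section{Problem and results}\label{sec:results}

\noindent
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.
Throughout, $\sigma_1\ge\sigma_2\ge\dots\ge0$ and
\[
 \cE_\sigma=\big\{(\sigma_jy_j)_{j\in\IN}\colon y\in\ell_2,\ |y|\le1\big\},
 \qquad \tau_k=\sum_{j>k}\sigma_j^2 .
\]
Let $G_n$ be an $n\times\infty$ matrix whose entries are independent standard
Gaussian variables. We study
\[
 \cR_n(\sigma)=\sup\{|x|\colon x\in\cE_\sigma,\ G_nx=0\},\qquad
 \cR_n^{(1)}(\sigma)=\sup\{x_1\colon x\in\cE_\sigma,\ G_nx=0\},
\]
where $G_nx=0$ includes the convergence of the series involved. The kernel of
$G_n$ contains a nonzero vector supported on the first $n+1$ coordinates, so
$\sigma_{n+1}\le\cR_n(\sigma)\le\sigma_1$. If $\sigma$ has finite support, then
$\cR_n(\sigma)$ is the circumradius of a uniformly distributed section.

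For $\sigma\in\ell_2$ and $1\le k\le n$, let $U$ consist of the first $k$ columns
of $G_n$, and let $U^+$ be its Moore--Penrose inverse. The least squares
algorithm and its worst case error are
\[
 A_{n,k}(x)=U^+G_nx\in\IR^k\subset\ell_2,\qquad
 e(A_{n,k})=\sup_{x\in\cE_\sigma}|x-A_{n,k}(x)| .
\]
No algorithm based on $G_n$ can distinguish $x$ from $-x$ if $G_nx=0$. Hence the
error of the best such algorithm, the radius of information, is at least
$\cR_n(\sigma)$. It is also at most $\sigma_1$, and at most $e(A_{n,k})$ if
$\sigma\in\ell_2$. All bounds below therefore apply to it as well.

We begin with the main upper bound.

\begin{thm}\label{thm:upper}
Let $\sigma\in\ell_2$, $n\ge8$ and $k=\lfloor n/2\rfloor$. With probability at
least $1-\eu^{-n/16}$,
\[
 \cR_n(\sigma)\le e(A_{n,k})\le\frac{20}{\sqrt n}
 \bigg(\sum_{j>\lfloor n/4\rfloor}\sigma_j^2\bigg)^{1/2}.
\]
Moreover, $\IE[e(A_{n,k})]\le13\sqrt{\tau_{\lfloor n/4\rfloor}/n}$.
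\end{thm}

This contains \cite[Theorem~3]{HKNPU}, which has the constant $221$ and the
probability $1-2\eu^{-n/100}$, and so is void for $n<8$. The second upper bound
involves only the semi-axes beyond the $n$th.

\begin{thm}\label{thm:second}
Let $\sigma\in\ell_2$, $n\in\IN$ and $s\ge1$. With probability at least $1-1/s$,
\[
 \cR_n(\sigma)\le e(A_{n,n})\le 4s\sqrt{n}\,\bigg(\sum_{j>n}\sigma_j^2\bigg)^{1/2}.
\]
\end{thm}

This contains \cite[Theorem~4]{HKNPU}, which has $14sn$ in place of $4s\sqrt n$
and a smaller probability. For the radius, the order $\sqrt n$ already appears
in~\cite{GLTV}. Next is the lower bound.

\begin{thm}\label{thm:lower}
Let $\sigma\in\ell_2$, $\varepsilon\in(0,1)$ and $n,k\in\IN$ satisfy
$\tau_k\ge3n\sigma_k^2/\varepsilon^2$. With probability at least $1-\eu^{-n/4}$,
\[
 \cR_n(\sigma)\ge\cR_n^{(1)}(\sigma)\ge\frac{\sigma_k}{\sqrt{1+5\varepsilon^2}}
 \ge\sigma_k(1-\varepsilon).
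\]
\end{thm}

This contains \cite[Theorem~5]{HKNPU}, which gives $\sigma_k(1-\varepsilon)$ with
probability $1-5\eu^{-n/64}$ under the same hypothesis. The dichotomy and the rates
of \cite[Corollaries~6 and~7]{HKNPU} follow. We write $\preccurlyeq$ and $\asymp$
for one- and two-sided bounds with constants that depend only on $\sigma$.

\begin{cor}\label{cor:dichotomy}
For $\sigma\in\ell_2$ we have $\sqrt n\,\IE[\cR_n(\sigma)]\to0$. For
$\sigma\notin\ell_2$ we have, almost surely, $\cR_n(\sigma)=\sigma_1$ for every $n$.
\end{cor}

\begin{cor}\label{cor:poly}
Suppose that $\sigma_j\asymp j^{-\alpha}\ln^{-\beta}(j+1)$ with $\alpha\ge0$ and
$\beta\in\IR$. Then
\[
 \IE[\cR_n(\sigma)]\asymp
 \begin{cases}
  \sigma_1 & \text{if } \alpha<1/2 \text{ or } \beta\le\alpha=1/2,\\
  \sigma_{n+1}\sqrt{\ln(n+1)} & \text{if } \beta>\alpha=1/2,\\
  \sigma_{n+1} & \text{if } \alpha>1/2.
 \end{cases}
\]
\end{cor}

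For exponential decay, \cite[Corollary~9]{HKNPU} places the expected radius
between constant multiples of $a^n$ and $n^2a^n$. The true order was found
in~\cite{GLTV}, in the form of bounds in probability. Our estimates give it in
expectation with little extra work.

\begin{cor}\label{cor:exp}
If $\sigma_j\asymp a^j$ with $a\in(0,1)$, then $\IE[\cR_n(\sigma)]\asymp\sqrt n\,a^n$.
\end{cor}

\section{The Proofs}\label{sec:proofs}

\noindent
For a random variable $X\ge0$ and a real number $p\ge1$, put
$m_p(X)=(\IE X^p)^{1/p}$. Markov's inequality says that $X\le t\,m_p(X)$ holds with
probability at least $1-t^{-p}$. Gaussian vectors are centered and take values in
a Euclidean space or in $\ell_2$. Both bounds rely on the following two lemmas.

\begin{lemma}\label{lem:moments}
Let $Q=|\xi|^2$ for a Gaussian vector $\xi$ whose covariance has trace $\tau$ and
norm at most $\lambda$. For $p\ge1$,
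\[
 m_p(Q)\le\tau+2p\lambda,\qquad\text{and}\qquad
 m_p(1/Q)\le\frac1{\tau-2p\lambda}\quad\text{if } \tau>2p\lambda .
\]
\end{lemma}

\begin{proof}
In an eigenbasis of the covariance, $Q=\sum_j\lambda_jg_j^2$ with
$0\le\lambda_j\le\lambda$ and independent standard Gaussian $g_j$. By Fatou's lemma,
it suffices to treat finite sums $Q=\delta+\sum_j\lambda_jg_j^2$ with $\delta>0$ and
$\tau=\IE Q$. All moments of such a sum are finite. For $q\in\IR$, the rule
$\IE[g_jf]=\IE[\partial_jf]$, applied to $f=g_jQ^q$, gives
\[
 \IE Q^{q+1}=\tau\,\IE Q^q+2q\,\IE\Big[Q^{q-1}\sum_j\lambda_j^2g_j^2\Big].
\]
The last expectation lies between $0$ and $\lambda\,\IE Q^q$. Taking $q=p-1$ and
$q=-p$, we get
\[
 \IE Q^p\le(\tau+2p\lambda)\,\IE Q^{p-1}
 \qquad\text{and}\qquad
 (\tau-2p\lambda)\,\IE Q^{-p}\le\IE Q^{-(p-1)} .
\]
Now use Jensen's inequality $\IE X^{p-1}\le(\IE X^p)^{1-1/p}$ for $X=Q$ and $X=1/Q$.
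\end{proof}

\begin{lemma}\label{lem:system}
Let the rows $b_1,\dots,b_r$ of a matrix $B$ be independent Gaussian vectors with a
common covariance $C$ of trace $\tau$ and norm at most $\lambda$, where
$\tau>(r-1)\lambda$. Let $z\in\IR^r$ be standard Gaussian and independent of $B$.
Then $B$ has rank $r$ almost surely, and the shortest solution $y=B^+z$ of $By=z$
satisfies
\[
 |y|\overset{\mathrm{law}}{=}\frac{|z|}{d},\qquad\text{where}\quad
 d=\operatorname{dist}\big(b_1,\operatorname{span}\{b_2,\dots,b_r\}\big).
\]
If $p\ge1$ and $\tau>(r-1+2p)\lambda$, then
\begin{equation}\label{eq:system}
 m_p\big(|y|^2\big)\le\frac{r+2p}{\tau-(r-1+2p)\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\{b_2,\dots,b_r\}^\perp$, so that
$d=|Pb_1|$. Given $b_2,\dots,b_r$, the vector $Pb_1$ is Gaussian with covariance
$PCP$. This covariance has norm at most $\lambda$, and its trace is at least
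$\tau-(r-1)\lambda$ because $I-P$ has rank at most $r-1$. Thus $d>0$ almost surely.
The same holds for every row, so the rows are linearly independent.

The system $By=z$ is equivalent to $OBy=Oz$ for every orthogonal matrix $O$, and
$OB$ has the same law as $B$. Conditioning on $z$, we may therefore replace $z$ by
$(|z|,0,\dots,0)$ without changing the law of $y$. The system then says that $y=Py$
and $\langle Pb_1,y\rangle=|z|$, and its shortest solution has length $|z|/d$.

By independence, $m_p(|y|^2)=m_p(|z|^2)\,m_p(d^{-2})$. To get \eqref{eq:system},
apply Lemma~\ref{lem:moments} to $z$ and, conditionally on $b_2,\dots,b_r$, to
$Pb_1$.
\end{proof}

Now let $\sigma\in\ell_2$ and $k\in\IN$. We split $G_n=(U\;\;V)$ after the $k$th
column and put $D=\diag(\sigma_{k+1},\sigma_{k+2},\dots)$. The rows of $VD$ are
independent Gaussian vectors in $\ell_2$. Their covariance $D^2$ has trace $\tau_k$
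and norm $\sigma_{k+1}^2$.

\subsection{The Upper Bound}

Let $k\le n$ and $M=U^+VD$. Every point of $\cE_\sigma$ has the form $x=(x',Dy)$
with $x'\in\IR^k$ and $|y|\le1$. Almost surely $U$ has rank $k$, so that
$x-A_{n,k}(x)=(-My,Dy)$. Hence
\begin{equation}\label{eq:split}
 e(A_{n,k})^2\le\|M\|^2+\sigma_{k+1}^2 .
\end{equation}
We estimate $\|M\|$ with one test vector.

\begin{prop}\label{prop:test}
Let $z\in\IR^k$ and $\gamma,g_{k+1},g_{k+2},\ldots\in\IR$ be standard Gaussian,
independent of each other and of $G_n$. Let $w$ be the shortest solution of
$U^\top w=z$, and let $Q=\sum_{j>k}\sigma_j^2g_j^2$. Then
\begin{equation}\label{eq:dom}
 \IP\big[\|M\|^2\gamma^2>t\big]\le\IP\big[|w|^2Q>t\big]\qquad\text{for all } t\ge0 .
\end{equation}
Consequently, for every $p\in\IN$ with $k+2p\le n$,
\begin{equation}\label{eq:moment}
 m_p\big(\|M\|^2\big)\le\frac3p\cdot\frac{k+2p}{n-k+1-2p}\cdot
 \big(\tau_k+2p\,\sigma_{k+1}^2\big).
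\end{equation}
\end{prop}

\begin{proof}
We look at the vector $M^\top z=DV^\top w$ in two ways. First condition on $G_n$,
and choose a unit vector $v$ with $|Mv|=\|M\|$, which exists as $M$ has finite
rank. Then $|M^\top z|\ge|\langle z,Mv\rangle|$, and the right-hand side is
distributed as $\|M\|\,|\gamma|$. Next condition on $U$ and $z$ instead. Then $w$
is fixed and $V^\top w$ has independent $N(0,|w|^2)$ entries, so $|M^\top z|^2$ is
distributed as $|w|^2Q$. This proves \eqref{eq:dom}.

By \eqref{eq:dom} and independence,
\[
 m_p\big(\|M\|^2\big)\,m_p(\gamma^2)\le m_p\big(|w|^2\big)\,m_p(Q).
\]
On the left, $\IE\gamma^{2p}=1\cdot3\cdots(2p-1)\ge p!\ge(p/3)^p$. On the right, use
\eqref{eq:system} for $B=U^\top$, where $r=k$, $\tau=n$ and $\lambda=1$, and use
Lemma~\ref{lem:moments} for $Q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $\ell=\lfloor n/4\rfloor$ and $p=\lfloor n/8\rfloor\ge n/16$. Since
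$k+2p\le3n/4$, the middle factor in \eqref{eq:moment} is at most $3$. Since
$k-\ell\ge\ell\ge2p$, we have $\tau_k+2p\,\sigma_{k+1}^2\le\tau_\ell$. Therefore
\[
 m_p\big(\|M\|^2\big)\le144\,\tau_\ell/n
 \qquad\text{and}\qquad
 \sigma_{k+1}^2\le8\,\tau_\ell/n .
\]
By \eqref{eq:split} and Markov's inequality, with probability at least
$1-\eu^{-p}$,
\[
 e(A_{n,k})^2\le(144\,\eu+8)\,\tau_\ell/n\le400\,\tau_\ell/n .
\]
The same two bounds give $\IE[e(A_{n,k})^2]\le152\,\tau_\ell/n$, and $152<13^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:second}]
Let $k=n$. We may assume that $\tau_n>0$, since otherwise the error vanishes. By
Lemma~\ref{lem:system}, $|w|$ is distributed as $|z|/d$. Here $d$ is the distance of
a standard Gaussian vector from an independent hyperplane through the origin, so
$d$ is distributed as $|\gamma|$. We have $\IP[|\gamma|\le u]\le4u/5$ for all
$u\ge0$, and in particular $\IP[|\gamma|>1/2]\ge3/5$. For $t>0$,
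inequality~\eqref{eq:dom} and the independence of $d$, $z$ and $Q$ yield
\[
 \frac35\,\IP\big[\|M\|>t\big]
 \le\IP\Big[\|M\|\,|\gamma|>\frac t2\Big]
 \le\IP\Big[d<\frac{2|z|\sqrt Q}{t}\Big]
 \le\frac{8\,\IE[|z|\sqrt Q]}{5t}
 \le\frac{8\sqrt{n\tau_n}}{5t}.
\]
Take $t=3s\sqrt{n\tau_n}$ and use \eqref{eq:split} together with
$\sigma_{n+1}\le\sqrt{\tau_n}$.
\end{proof}

\subsection{The Lower Bound}

Here we cancel the first column of $G_n$ with the columns beyond the $k$th.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
We may assume that $\sigma_k>0$. Let $z$ be the first column of $G_n$, which is
independent of $V$, and let $y$ be the shortest solution of $VDy=z$. We apply
\eqref{eq:system} with $r=n$, $\tau=\tau_k$, $\lambda=\sigma_k^2$ and $p=(n+1)/2$.
Since $\tau_k-2n\sigma_k^2\ge n\sigma_k^2/\varepsilon^2$, this gives
\[
 m_p\big(|y|^2\big)\le\frac{2n+1}{\tau_k-2n\sigma_k^2}
 \le\frac{3\varepsilon^2}{\sigma_k^2}.
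\]
Hence $|y|^2\le5\varepsilon^2/\sigma_k^2$ with probability at least
$1-(3/5)^p\ge1-\eu^{-n/4}$.

The vector $x=(1,0,\dots,0,-Dy)$, whose last block starts at coordinate $k+1$,
satisfies $G_nx=0$. It belongs to $(\sigma_1^{-2}+|y|^2)^{1/2}\,\cE_\sigma$. On the
above event we conclude that
\[
 \cR_n^{(1)}(\sigma)\ge\big(\sigma_1^{-2}+|y|^2\big)^{-1/2}
 \ge\frac{\sigma_k}{\sqrt{1+5\varepsilon^2}} .
\]
Finally, $1+5\varepsilon^2\le1+2\varepsilon+3\varepsilon^2\le(1-\varepsilon)^{-2}$.
\end{proof}

\subsection{Corollaries}

Since $0<\sigma_{n+1}\le\cR_n(\sigma)\le\sigma_1$ in Corollaries~\ref{cor:poly}
and~\ref{cor:exp}, it is enough to prove them for large $n$.

\begin{proof}[\bf Proof of Corollary~\ref{cor:dichotomy}]
The first claim follows from Theorem~\ref{thm:upper}, as $\tau_k\to0$. Now let
$\sigma\notin\ell_2$, $\varepsilon\in(0,1)$ and $N\ge n$. A long enough truncation
$\sigma'$ of $\sigma$ satisfies the hypothesis of Theorem~\ref{thm:lower} with $k=1$
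and with $N$ in place of $n$. Adding rows to $G_n$ and shrinking the ellipsoid can
only decrease the radius. Thus
$\cR_n(\sigma)\ge\cR_N(\sigma')\ge\sigma_1(1-\varepsilon)$ with probability at least
$1-\eu^{-N/4}$. Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:poly}]
In the first case $\sigma\notin\ell_2$, and Corollary~\ref{cor:dichotomy} applies. In
the third case $\tau_k\asymp k\sigma_k^2$, so Theorem~\ref{thm:upper} matches the
trivial lower bound $\sigma_{n+1}$.

In the second case $\tau_k\asymp k\sigma_k^2\ln(k+1)$, and Theorem~\ref{thm:upper}
again gives the upper bound. For the lower bound, let
$k=\lceil cn/\ln(n+1)\rceil$. If the constant $c$ is large enough, then
$\tau_k\ge12n\sigma_k^2$ for all large $n$. Theorem~\ref{thm:lower} with
$\varepsilon=1/2$ yields
\[
 \IE[\cR_n(\sigma)]\ge(1-\eu^{-n/4})\,\sigma_k/2\asymp\sigma_{n+1}\sqrt{\ln(n+1)} .
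 \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:exp}]
With $k=n-2$ and $p=1$, the estimates \eqref{eq:split} and \eqref{eq:moment} give
$\IE[\cR_n(\sigma)^2]\preccurlyeq na^{2n}$. For the lower bound we argue as
in~\cite{GLTV} and restrict to $n+1$ coordinates. The kernel of the first $n+1$
columns of $G_n$ is a uniformly distributed line. A unit vector $\theta$ on this
line has $\IE\theta_j^2=1/(n+1)$, so Jensen's inequality gives
\[
 \IE[\cR_n(\sigma)]\ge\IE\bigg[\Big(\sum_{j\le n+1}\frac{\theta_j^2}{\sigma_j^2}\Big)^{-1/2}\bigg]
 \ge\bigg(\frac1{n+1}\sum_{j\le n+1}\sigma_j^{-2}\bigg)^{-1/2}\asymp\sqrt n\,a^n .
 \qedhere
\]
\end{proof}

\section{Alternative approaches}\label{sec:other}

\noindent
We close by indicating which steps of the other proofs have been removed. None of
the results cited here was used above.

\subsection{Upper bounds}

The proof in~\cite{HKNPU} starts from $\|M\|\le\|U^+\|\,\|VD\|$. It bounds $\|VD\|$
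by a theorem of Bandeira and van Handel~\cite{BH}, and $\|U^+\|$ by results of
Davidson and Szarek~\cite{DS} and of Szarek~\cite{Sz}. The same matrix $M$, up to
transposition, occurs in~\cite[Sections~9 and~10]{HMT}. There it is handled by a
Gaussian comparison inequality, concentration of measure, and an estimate of Chen
and Dongarra~\cite{CD} derived from the Wishart eigenvalue density.

One can also bound the two factors by nets, which takes a covering estimate,
upper and lower tail bounds, and a union bound for each factor. The proof via
Gordon's low $M^*$-estimate~\cite{Go}, given in~\cite{HKNPU,HPS}, is short once that
theorem is granted, but it bounds only the radius and not the error of the
algorithm. In our proof, all of this is replaced by the two conditionings in
Proposition~\ref{prop:test} and the two lemmas before it.

\subsection{Lower bounds}

In~\cite{HKNPU}, the length of the solution of $VDy=z$ is controlled through the
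smallest singular value of $VD$. That value is estimated with Gordon's min-max
theorem and the inequalities of Laurent and Massart~\cite{LM}. This approach
controls all right-hand sides at once, whereas only one is needed, and that one is
independent of the matrix. Lemma~\ref{lem:system} uses exactly this independence.

The approach of~\cite{GLTV} works with Gaussian mean widths and concentration of
measure, and gives upper and lower bounds for arbitrary convex bodies. Ours does
not reach that generality, since it relies on operator norms and orthogonal
projections in Hilbert spaces.

\end{document}
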